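\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathfrak A}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Finite groups of diffeomorphisms of $\R^n$]{Finite groups of diffeomorphisms of $\R^n$ which are not subgroups of $O(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite group of diffeomorphisms of $\R^n$ is isomorphic to a subgroup of $O(n)$ if and only if $n\leq 5$. The case $n=5$ holds for all acyclic manifolds and answers a question of Guazzi, Mecchia and Zimmermann.
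\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

For a finite group $G$, let $\delta(G)$ be the least $n$ such that $G$ acts smoothly and faithfully on $\R^n$, and let $\ell(G)$ be the least $n$ such that $G$ embeds in $O(n)$. Clearly $\delta(G)\leq \ell(G)$, and the basic question is whether equality holds. A faithful action with a global fixed point yields a faithful tangent representation. The question is therefore about actions without fixed points, which have been known to exist since the work of Conner and Floyd \cite{CF} and Kister \cite{Ki}; see also \cite{HKMS}.

Smith theory gives $\delta(G)=\ell(G)$ for $p$-groups, and Zimmermann \cite{Z1} obtained the same equality for some metacyclic and simple groups. Guazzi, Mecchia and Zimmermann \cite{GMZ} proved that a finite group acting smoothly and faithfully on an acyclic manifold of dimension $n\leq 4$ embeds in $O(n)$. They left dimension five open. There they found the semisimple groups which can act and gave a list of candidates for orientation preserving actions. They also observed that some Milnor groups which are not subgroups of $SO(5)$ act continuously on $\R^5$. A weaker form of linearity, the existence of an abelian subgroup of bounded index, was proved in \cite{Z2} for $n=5,6$ and in \cite{Mu} for all $n$. We know of no earlier example with $\delta(G)<\ell(G)$.

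Our purpose is to settle the question in all the remaining dimensions. In dimension five we use two global constraints. The Thom class of an invariant submanifold of codimension two provides a plane representation of the whole group, and a reflection on such a submanifold forces a fixed point. From dimension six on these constraints can be circumvented, and we obtain $\R^n$ by removing an invariant compact set from the unit sphere of a representation of dimension $n+1$.

\begin{theorem}\label{main}
\begin{enumerate}
\item A finite group acting smoothly and faithfully on an acyclic $5$-manifold is isomorphic to a subgroup of $O(5)$, and to a subgroup of $SO(5)$ if the action preserves the orientation.
\item For every $n\geq 6$ there is a finite group which acts smoothly and faithfully on $\R^n$ and is not isomorphic to a subgroup of $O(n)$. For $n=6$ one can take $\A_4\times D_5\times C_7$.
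\end{enumerate}
Here $C_m$ is cyclic of order $m$, $D_m$ is dihedral of order $2m$, and $\A_m\subset\Sy_m$ are the alternating and symmetric groups.
\end{theorem}

The first part is Proposition \ref{five}, which we deduce from a description of the groups acting without fixed points. The actions needed for the second part are constructed in Proposition \ref{action}. Proposition \ref{nonlinear} shows that the groups involved have no faithful representation of the same dimension, and this completes the proof.

\begin{remark}
The theorem concerns isomorphism of groups, and says nothing about conjugacy of actions. Our arguments do not decide whether $\A_5$ can act on $\R^4$ or $\R^5$ without a fixed point.
\end{remark}

\section{A lower bound for the dimension of a smooth action}

All actions are smooth, and we fix invariant Riemannian metrics. In this section manifolds have no boundary, which is no restriction since one can pass to the interior. Acyclic spaces are non-empty and connected.

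\begin{proposition}\label{five}
If a finite group $G$ acts faithfully on an acyclic $5$-manifold, then $G$ embeds in $O(5)$, and in $SO(5)$ if it preserves the orientation.
\end{proposition}

Call an involution of a connected manifold a \emph{reflection} if its fixed set has a two-sided component of codimension one. In a mod $2$ acyclic manifold every properly embedded hypersurface is two-sided. We shall establish a more precise statement.

\begin{proposition}\label{precise}
Let a finite group $G$ act faithfully on an acyclic $5$-manifold $M$, with $M^G=\emptyset$. Then one of the following holds.
\begin{enumerate}
\item $G$ contains a reflection and embeds in $O(4)\times O(1)$ or $O(3)\times O(2)$.
\item $G$ embeds in $O(2)\times O(2)$.
\item $G$ is a product $\A_5\times C$ and embeds in $O(3)\times O(2)$, with determinant one if it preserves the orientation.
\item $G$ is isomorphic to $\Sy_5$, $\A_6$ or $\Sy_6$.
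\end{enumerate}
\end{proposition}

This implies Proposition \ref{five}, because $O(4)$ and $\Sy_6$ embed in $SO(5)$, while for $M^G\neq\emptyset$ we have the tangent representation.

\begin{proof}
Recall from Smith theory \cite{Bre} that the fixed set of a $p$-group acting on an orientable mod $p$ acyclic manifold is again orientable and mod $p$ acyclic. In dimension at most two such a manifold is a point, a line or a plane. Hence, as in \cite[Section 2]{GMZ}:
\begin{itemize}
\item[$(*)$] a finite group acting on an orientable mod $p$ acyclic manifold of dimension at most two has a fixed point.
\end{itemize}
The first two lemmas hold in every dimension.

\begin{lemma}\label{refl}
Let $\Lambda$ be $\Z$ or $\Z/p$, and let $W$ be a finite group generated by reflections of an orientable $\Lambda$-acyclic manifold $A$. Then $A^W$ is $\Lambda$-acyclic and orientable. Its normal bundle has a trivialization in which every isometry of $A$ normalizing $W$ acts by a constant matrix.
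\end{lemma}

\begin{proof}
Since $H^1(A;\Lambda)=0$, a connected two-sided hypersurface separates $A$ into two components. A reflection interchanges them, so this hypersurface is its whole fixed set. Davis' theory of reflection groups \cite{Da1,Da2} therefore applies and gives the following. The group $W$ permutes the chambers simply transitively. A closed chamber $Q$ is a manifold with corners, the set $J$ of reflections in its faces $Q_s$ is a set of Coxeter generators, and $A^W=\bigcap_{s\in J}Q_s$. Moreover
\[
H_*(A;\Lambda)\cong\bigoplus_{w\in W}H_*\Big(Q,\bigcup_{s\in J(w)}Q_s;\Lambda\Big),
\]
where $J(w)$ consists of those $s\in J$ for which $ws$ is shorter than $w$.

Since $W$ is finite, every subset of $J$ is some $J(w)$. Thus $Q$ and the unions of all non-empty families of faces are $\Lambda$-acyclic. By Mayer--Vietoris and induction so are their intersections, and in particular $A^W$.

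The inward unit normals to the faces of $Q$ frame the normal bundle of $A^W$, which is consequently orientable. The angles between them are given by the Coxeter matrix, so $W$ acts by constant matrices. An isometry normalizing $W$ is the product of an element of $W$ and an isometry preserving $Q$, and the latter permutes the normals.
\end{proof}

\begin{lemma}\label{thom}
Let $A\subset M$ be a connected, orientable, properly embedded, $G$-invariant submanifold of codimension two, and let $\eps:G\to\{\pm1\}$ describe the action on its coorientations. There is a class $e\in H^1(G;S^1_\eps)$ whose restriction to any subgroup of $\ker\eps$ fixing $A$ pointwise is the character by which that subgroup rotates the normal planes.
\end{lemma}

Here $G$ acts on $S^1_\eps$ by $z\mapsto z^{\eps(g)}$. Thus a cocycle representing $e$ is the same as a homomorphism $G\to S^1\rtimes\{\pm1\}=O(2)$ with determinant $\eps$.

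\begin{proof}
Consider the Borel constructions $A_G\subset M_G$. Take the image of the Thom class of the normal bundle under
\[
H^2(M_G,M_G\setminus A_G;\Z_\eps)\to H^2(M_G;\Z_\eps)\cong H^2(G;\Z_\eps)\cong H^1(G;S^1_\eps).
\]
The first isomorphism holds because $M$ is acyclic. If $H$ fixes $x\in A$, the restriction of this class to $\{x\}_H=BH$ is the Euler class of the normal representation at $x$.
\end{proof}

Suppose first that the reflections in $G$ generate a non-trivial group $W$, which is then normal. By Lemma \ref{refl} and $(*)$, the manifold $M^W$ is acyclic of dimension $k\in\{3,4\}$. By \cite[Theorem 1]{GMZ}, quoted in the introduction, the image of $G$ in its diffeomorphism group embeds in $O(k)$. The normal bundle of $M^W$ gives a representation of $G$ of dimension $5-k$. The sum of the two representations is faithful, so (1) holds.

Assume from now on that $G$ contains no reflection of $M$. Let $O_p$ be the largest normal $p$-subgroup of $G$, and $F=\prod_pO_p$ the Fitting subgroup. For each prime $p$ dividing $|F|$ put $A_p=M^{O_p}$. Its dimension is at least three by $(*)$, and it cannot be four or five. So $A_p$ has codimension two. Let $\eps_p$ and $e_p$ be the character and the class from Lemma \ref{thom}.

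\begin{lemma}\label{fitting}
The pointwise stabilizer of $A_p$ is a cyclic subgroup of $F$. The group $F$ is cyclic and lies in $\ker\eps_p$, and $ghg^{-1}=h^{\eps_p(g)}$ for $g\in G$, $h\in O_p$. No element of $G$ acts on $A_p$ as a reflection.
\end{lemma}

\begin{proof}
The pointwise stabilizer acts faithfully on a normal plane, and it acts by rotations since $G$ contains no reflection of $M$. It is therefore cyclic, and being normal it lies in $F$. This also shows that each $O_p$, hence $F$, is cyclic, and it gives the formula for conjugation. For odd $p$ the formula implies $\eps_p(F)=1$. The character $\eps_2$ is trivial on $O_2$ and on elements of odd order.

If some elements acted on $A_p$ as reflections, Lemma \ref{refl} would show that the common fixed set of all these elements in $A_p$ is orientable and mod $p$ acyclic. It would be $G$-invariant and of dimension at most two, contradicting $(*)$.
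\end{proof}

Let $\phi_p:G\to O(2)$ represent $e_p$, so that $\phi_p$ is injective on $O_p$. Put $L=\bigcap_p\ker\phi_p$, with $L=G$ when $F=1$. Then $L\cap F=1$.

\begin{lemma}\label{two}
If $L=1$, there are at most two distinct characters among the $\eps_p$.
\end{lemma}

\begin{proof}
The normal subgroup $\bigcap_p\ker\eps_p$ embeds in a torus, so it equals $F$. Thus $G/F$ is an elementary abelian $2$-group. Assume that three of the characters are distinct, so that $G/F$ has rank at least two. Let $T$ be a Sylow $2$-subgroup of $G$.

Suppose that $O_2\neq1$, and choose $x\in M^T\subset A_2$. By Lemma \ref{fitting}, the group $T/O_2\cong G/F$ acts faithfully and without reflections on the three-dimensional tangent space of $A_2$ at $x$. Hence it is the four-group of half-turns about three orthogonal axes. For an odd prime $p$ dividing $|F|$, choose an involution $v\in T/O_2$ with $\eps_p(v)=1$. Then $O_p$ preserves the line $A_2^v$, and acts trivially on it because it has odd order. It follows that $G=FT$ fixes $x$, which is excluded.

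Suppose now that $O_2=1$, so that $T\cong G/F$. Select three primes with distinct characters $\eps,\eps',\eps''$; only these primes will be used. Choose a subgroup $V\subset T$ which $(\eps\eps',\eps\eps'')$ maps isomorphically onto $\{\pm1\}^2$. The three characters remain distinct on $V$. Hence each involution in $V$ inverts one of the three groups $O_p$, and each $O_p$ is centralized by some involution in $V$.

Write $c(v)\geq2$ for the codimension of $M^v$. The tangent representation at a point of $M^V$ shows that
\begin{equation}\label{codim}
\sum_{v\in V\setminus\{1\}}c(v)=2(5-\dim M^V).
\end{equation}
We make two observations about an involution $v\in V$.
\begin{itemize}
\item[(a)] If $c(v)=2$ and $v$ inverts $O_p$, then $M^v\cap A_p=\emptyset$.
\item[(b)] If $c(v)\geq3$ and $v$ centralizes $O_p$, then $M^V\cap A_p\neq\emptyset$.
\end{itemize}
In (a), at a common point $v$ would have one eigenvalue $-1$ normal to $A_p$ and one tangent to $A_p$. So $M^v\cap A_p$ would be a surface. As a hypersurface of the mod $2$ acyclic manifold $M^v$ it would be orientable, hence two-sided in $A_p$, contradicting Lemma \ref{fitting}. For (b), apply $(*)$ to the action of $O_pV$ on $M^v$.

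If all $c(v)$ are at least three, then $M^V$ is a point by \eqref{codim}, and by (b) this point lies in the three manifolds $A_p$. Their normal planes are rotated by commuting elements of odd order, so any two of them are equal or orthogonal. In dimension five two must be equal. The corresponding connected fixed sets then coincide, and so do their characters, a contradiction.

Hence $c(u)=2$ for some $u\in V$. Choose $p$ such that $u$ inverts $O_p$, and let $v\in V$ be the involution centralizing $O_p$. By (a) we have $M^V\cap A_p=\emptyset$, so $c(v)=2$ by (b). Formula \eqref{codim} leaves two possibilities.

If $c(uv)=2$, then $\dim M^V=2$ and $u$ is a reflection of $M^v$. The dihedral group $O_p\langle u\rangle$ preserves $M^v$ and is generated by conjugates of $u$. By Lemma \ref{refl} it fixes a point of $M^v$. This point lies in $M^V\cap A_p$, which is empty.

If $c(uv)=4$, then $M^{uv}=M^V$ is a line. Only two characters of $V$ are non-trivial on $uv$, so $uv$ centralizes one of our three groups, say $O_q$. This group preserves the line and therefore fixes it pointwise. By (a), both $u$ and $v$ centralize $O_q$. At a point of the line the tangent space is $\R\oplus E_u\oplus E_v$, where $E_u$ and $E_v$ are the $(-1)$-eigenplanes of $u$ and $v$. The group $O_q$ acts on both planes by rotations, and so acts trivially on exactly one of them. Then $A_q$ equals $M^u$ or $M^v$. By Lemma \ref{fitting} one of $u,v$ belongs to $F$, which has odd order. This contradiction proves the lemma.
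\end{proof}

Still assuming $L=1$, fix a character $\eps$ and add up the $p$-primary components of the classes $e_p$ with $\eps_p=\eps$. The sum has the same restriction as $e_p$ to each of these $O_p$. So it defines a homomorphism $G\to O(2)$ which is injective on their product. By Lemma \ref{two} we obtain a homomorphism $G\to O(2)\times O(2)$ which is injective on $F$. Since $G$ is solvable, every non-trivial normal subgroup meets $F$ non-trivially. Thus the homomorphism is injective and (2) holds.

\begin{lemma}
If $L\neq1$, then (3) or (4) holds.
\end{lemma}

\begin{proof}
Let $E\subset L$ be a minimal normal subgroup of $G$. Since $E\cap F=1$, it is a product of non-abelian simple groups. By \cite[Proposition 3]{GMZ}, the only such products acting faithfully on an acyclic $5$-manifold are $\A_5$ and $\A_6$. Let $C$ be the centralizer of $E$ in $G$, so that $E\subset G/C\subset\operatorname{Aut}(E)$.

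Suppose that $G/C=\A_5$, which means that $G=\A_5\times C$. Let $V\subset\A_4\subset\A_5$ be the four-group. Its involutions are conjugate, so \eqref{codim} gives $\dim M^V=2$. By $(*)$ the group $\A_4\times C$ fixes a point. The tangent space there splits as $\R^3\oplus\R^2$, where $\R^2$ is tangent to $M^V$ and $\A_4$ is absolutely irreducible on $\R^3$. Hence $C$ embeds in $\{\pm I_3\}\times O(2)$. Together with $\A_5\subset SO(3)$ this gives (3).

Otherwise either $E=\A_5$ and $G/C=\Sy_5$, or $E=\A_6$. Let $P\subset E$ be a Sylow subgroup $C_5$ in the first case and $C_3\times C_3$ in the second. The set $M^P$ has even codimension, and this codimension is not two. Indeed, in the first case the normalizer $N_G(P)$ induces an automorphism of order four of $P$, and in the second $P$ is not cyclic. So $M^P$ is a line and $N_G(P)$ fixes a point of it.

The tangent space at this point is $E_1\oplus E_2\oplus\R$, where the planes $E_1,E_2$ are non-isomorphic irreducible $P$-modules. They are permuted by $N_G(P)$, and interchanged by an element inducing an automorphism of order four of $P$. The group $C$ commutes with $P$ and with an involution of $E$ inverting $P$. Hence it acts by $\pm1$ on each of the three summands, and so $C\subset O_2$. If $C\neq1$, Lemma \ref{fitting} shows that $C$ is generated by an involution, central in $G$, with fixed set of codimension two. This involution is $-1$ on exactly one of $E_1,E_2$, and cannot commute with an element interchanging them. Therefore $C=1$.

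In the first case we get $G=\Sy_5$. In the second, the automorphisms of $P$ which preserve the pair $\{E_1,E_2\}$ form a dihedral group of order eight. A group between $\A_6$ and $\operatorname{Aut}(\A_6)$ other than $\A_6$ and $\Sy_6$ contains $PGL_2(9)$ or $M_{10}$. In these two groups the normalizer of $P$ induces a cyclic group and a quaternion group of order eight, respectively. So $G$ is $\A_6$ or $\Sy_6$.
\end{proof}

All cases are now covered, and Proposition \ref{precise} follows.
\end{proof}

Combining this with the result of \cite{GMZ} in lower dimensions, we obtain:

\begin{corollary}\label{bound}
Every finite group satisfies $\delta(G)\geq\min(\ell(G),6)$.
\end{corollary}

\section{Complements of invariant compact sets in linear spheres}

\begin{proposition}\label{action}
Let $d\geq3$, and let $K\subset O(d)$ be a non-trivial finite group which contains neither $-I$ nor a reflection. Let $a,b$ be distinct odd primes not dividing $|K|$. Then
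\[
\delta(K\times D_a\times C_b)\leq d+3.
\]
\end{proposition}

The use of an infinite sequence of equivariant maps which are null-homotopic goes back to \cite{CF,Ki}. Making fixed sets acyclic one prime at a time, before adding free cells, is the method of Jones \cite{Jo} and Oliver \cite{Ol}. To keep the dimension low we carry out both steps inside a given sphere, using two-dimensional spines.

\begin{proof}
Put $G=K\times D_a\times C_b$, with $D_a=C_a\rtimes\langle s\rangle$, and $n=d+3$. Let $S$ be the unit sphere of $\R^d\oplus\C\oplus\C$, with coordinates $(x,z,w)$; it has dimension $n$. Let $K$ act on $x$, let $C_a$ rotate $z$, let $C_b$ rotate $w$, and set
\[
s(x,z,w)=(-x,\bar z,-w).
\]
This is a faithful action of $G$. The subspheres
\[
S_0=\{x=0\},\qquad S_1=\{z=0\},\qquad S_2=\{w=0\}
\]
are invariant, and they are fixed pointwise by $K_0=K$, $K_1=C_a$ and $K_2=C_b$, respectively. Write $k_i=|K_i|$.

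Let $Y\subset\R^d$ be the union of the fixed subspaces of the non-trivial elements of $K$. It has codimension at least two. An element of $G$ outside $K\times C_a$ can only fix points with $w=0$. Hence the set where $G$ acts freely is
\[
\Omega=\{(x,z,w)\in S:\ x\notin Y,\ z\neq0,\ w\neq0\}\simeq(\R^d\setminus Y)\times S^1\times S^1,
\]
and $\pi_1(\Omega)=\Phi\times\Z\times\Z$ with $\Phi=\pi_1(\R^d\setminus Y)$.

The points of $S_i$ whose stabilizer is larger than $K_i$ form a set of codimension at least two in $S_i$. This is clear for $i=0,1$. For $i=2$, note that an element acting on $z$ as a reflection acts on $x$ as $-k$ for some $k\in K$, and $-k\neq I$.

Choose a unit vector $x_0$ fixed by no non-trivial element of $\pm K$. The points
\[
P=(0,1,0),\qquad Q=(0,0,1),\qquad R=(x_0,0,0)
\]
have stabilizers $K\times\langle s\rangle\times C_b$, $K\times C_a$ and $C_a\times C_b$, respectively. Let $B_P,B_Q,B_R$ be small balls about them. The fundamental groups of their intersections with $\Omega$ map isomorphically onto the normal subgroups
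\begin{equation}\label{local}
\Phi\times0\times\Z,\qquad \Phi\times\Z\times0,\qquad 1\times\Z\times\Z.
\end{equation}

We say that a compact connected invariant submanifold $N\subset S$ of codimension zero is \emph{admissible} if:
\begin{enumerate}
\item $P,Q,R\in\inte N$, and each $N\cap S_i$ is connected;
\item $\pi_1(N\cap\Omega)\to\pi_1(\Omega)$ is an isomorphism;
\item $H_2(N\cap\Omega)\to H_2(N)$ is onto.
\end{enumerate}
For instance, $S$ is admissible. Given an admissible $N$, our goal is to find another one, $N'\subset\inte N$, whose inclusion into $N$ is null-homotopic.

\begin{lemma}\label{spheres}
The manifold $N$ is simply connected, and $\pi_2(N\cap\Omega)\to H_2(N)$ is onto.
\end{lemma}

\begin{proof}
We may take the three balls inside $N$. By general position $\pi_1(N\cap\Omega)$ maps onto $\pi_1(N)$. It is generated by the subgroups \eqref{local}, which die in $N$. This proves the first claim.

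By the K\"unneth formula, $H_2(\Phi\times\Z\times\Z)$ is generated by the images of the second homology groups of the subgroups \eqref{local}. Hopf's exact sequence $\pi_2\to H_2\to H_2(\pi_1)\to0$ then shows that $H_2(N\cap\Omega)$ is generated by spherical classes and by classes supported in the three balls. The latter vanish in $N$, so the second claim follows from (3).
\end{proof}

Next we define a graph $\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2\subset\inte N$, whose vertices form the orbits of $P$, $Q$ and $R$. Its edges are the $G$-translates of four arcs:
\begin{itemize}
\item for $\Gamma_0$, an arc in $S_0$ from $P$ to $Q$;
\item for $\Gamma_1$, two arcs in $S_1$, from $Q$ to $R$ and from $sQ$ to $R$;
\item for $\Gamma_2$, an arc in $S_2$ from $P$ to $R$.
\end{itemize}
We require the arcs to be radial near their ends, the interior points of an edge of $\Gamma_i$ to have stabilizer $K_i$, and distinct edges to have disjoint interiors. Since $\dim S_i\geq3$ and larger stabilizers occur in codimension at least two, general position achieves this with arbitrarily prescribed homotopy classes of paths in $N\cap S_i$.

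The stabilizers of $P$ and $Q$ generate $G$. So do those of $P$ and $R$, and those of $Q$ and $R$ together with $s$. Hence each $\Gamma_i$ is connected, and so is $\Gamma$. The group $G/K_i$ permutes the edges of $\Gamma_i$ freely. Consider the exact sequence of $\Z[G/K_i]$-modules
\begin{equation}\label{chains}
0\to H_1(\Gamma_i)\to C_1(\Gamma_i)\to\widetilde C_0(\Gamma_i)\to0,
\end{equation}
where $\widetilde C_0$ denotes the $0$-chains of total degree zero. As $P$ is the only vertex fixed by $s$, the module $\widetilde C_0(\Gamma_0)$ is free over $\Z[\langle s\rangle]$. Consequently $H_1(\Gamma_0)$ is projective over this ring.

\begin{lemma}\label{divisible}
The arcs can be chosen so that, for each $i$, the image of $H_1(\Gamma_i)$ in $H_1(N\cap S_i)$ lies in $k_iH_1(N\cap S_i)$.
\end{lemma}

\begin{proof}
The sequence \eqref{chains} remains exact modulo $k_i$, and its last term becomes projective over $(\Z/k_i)[G/K_i]$. For $i=1,2$ this holds because $|G/K_i|$ is prime to $k_i$. For $i=0$ it holds because the module is free over $\langle s\rangle$, whose index $ab$ is prime to $k_0$.

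Start with any choice of arcs. The map $H_1(\Gamma_i)\to H_1(N\cap S_i)\otimes\Z/k_i$ then extends to an equivariant homomorphism $h$ on $C_1(\Gamma_i)$. Change each of the chosen arcs $e$ by a loop in $N\cap S_i$ representing $-h(e)$. The resulting map on $H_1(\Gamma_i)$ vanishes modulo $k_i$.
\end{proof}

Fix such a graph. As $N$ is simply connected, we have an exact sequence
\begin{equation}\label{ext}
0\to H_2(N)\to H_2(N,\Gamma)\xrightarrow{\ \partial\ }H_1(\Gamma)\to0.
\end{equation}

\begin{lemma}\label{split}
The map $\partial$ has a $G$-equivariant section $\sigma$.
\end{lemma}

\begin{proof}
It is enough to find a $T$-equivariant section $\sigma_T$ for one Sylow subgroup $T$ at each prime. Indeed, if the integers $m_T$ satisfy $\sum m_T[G:T]=1$, we can take
\[
\sigma=\sum_Tm_T\sum_{g\in G/T}g\sigma_Tg^{-1}.
\]
Put $i=1$ if $T=C_a$, and $i=2$ if $T=C_b$. For the other primes put $i=0$ and take $T\subset K\times\langle s\rangle$. In every case $T$ acts freely on $\Gamma\setminus\Gamma_i$. Thus $H_1(\Gamma,\Gamma_i)$ is the kernel of a surjection of free $\Z[T]$-modules, hence projective, and
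\[
H_1(\Gamma)\cong H_1(\Gamma_i)\oplus H_1(\Gamma,\Gamma_i).
\]
It remains to define $\sigma_T$ on the first summand.

Let $T_0=T\cap K_i$. The group $T/T_0$ is trivial, except at the prime $2$, where it is $\langle s\rangle$. So $H_1(\Gamma_i)$ is a projective $\Z[T/T_0]$-module, and we need only check that each cycle $\gamma$ of $\Gamma_i$ bounds a $T_0$-invariant chain in $N$. By Lemma \ref{divisible} we have $\gamma=k_i\gamma'+\partial c$, where the cycle $\gamma'$ and the chain $c$ lie in $N\cap S_i$ and are therefore fixed by $T_0$. Write $\gamma'=\partial c'$ in $N$. Then
\[
c+\frac{k_i}{|T_0|}\sum_{g\in T_0}gc'
\]
is the required chain.
\end{proof}

\begin{lemma}\label{step}
There is an admissible $N'\subset\inte N$, built from handles of index at most two, such that the inclusion $N'\to N$ is null-homotopic.
\end{lemma}

\begin{proof}
Let $U\subset\inte N$ be an invariant regular neighborhood of $\Gamma$, made of small balls about the vertices and thin tubes about the edges. The set $U\setminus\Gamma$ is an equivariant collar of $\partial U$, and $\Gamma$ misses $\Omega$. Hence the inclusions
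\[
\partial U\cap\Omega\subset U\cap\Omega,\qquad Z:=(\inte N\setminus\inte U)\cap\Omega\subset N\cap\Omega
\]
are homotopy equivalences.

By \eqref{local}, the map $\pi_1(U\cap\Omega)\to\pi_1(\Omega)$ is onto. Both groups are finitely presented, so its kernel is normally generated by finitely many loops in $\partial U\cap\Omega$. By condition (2) these loops bound singular disks $\Delta_j$ in $Z$. Identify $H_2(N,U)$ with $H_2(N,\Gamma)$. The class $[\Delta_j]-\sigma\partial[\Delta_j]$ belongs to $H_2(N)$, so by Lemma \ref{spheres} it is represented by a sphere in $Z$. Subtracting this sphere from $\Delta_j$, we arrange that $[\Delta_j]$ lies in the image of $\sigma$. The same is then true of all its translates.

The action on $Z$ is free and $n\geq6$. By general position in $Z/G$ we may assume that the translates of the $\Delta_j$ are properly embedded and pairwise disjoint. Let $N'$ be obtained from $U$ by attaching, equivariantly, thin $2$-handles with these cores.

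Condition (1) holds for $N'$, since $N'\cap S_i$ is a regular neighborhood of $\Gamma_i$ in $S_i$. Condition (2) holds because the handles kill exactly the kernel considered above.

For (3), observe that $H_2(N',N'\cap\Omega)$ is generated by small disks normal to the codimension two strata of $U\setminus\Omega$. The disks normal to $S_1$ all define the same class up to sign, because $U\cap S_1$ is connected. The same holds for $S_2$. The other strata lie in $\{x\in Y\}$. This set meets $\Gamma$ in the connected graph $\Gamma_0$, and near $S_0$ it is the product of $S_0$ with the cone $Y$. So a disk normal to one of these strata can be slid along $\Gamma_0$ into $B_Q$. Thus $H_2(N',N'\cap\Omega)$ is a quotient of
\[
H_2(B_Q,B_Q\cap\Omega)\oplus\Z,
\]
where $\Z$ is generated by a disk normal to $S_2$. By \eqref{local}, the boundary map takes this direct sum isomorphically onto $H_1(\Omega)$. Hence $H_2(N',N'\cap\Omega)\to H_1(N'\cap\Omega)$ is injective, which is equivalent to (3).

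By Lemma \ref{spheres} the manifold $N'$ is simply connected. Having a two-dimensional spine, it is homotopy equivalent to a wedge of $2$-spheres. The image in $H_2(N,U)$ of a class of $H_2(N')$ is a combination of the classes $[g\Delta_j]$. It lies both in the image of $\sigma$ and in the kernel of $\partial$, so it is zero. By \eqref{ext} the map $H_2(N')\to H_2(N)$ vanishes. Since $N$ is simply connected, the Hurewicz theorem shows that the inclusion is null-homotopic.
\end{proof}

Starting with $N_0=S$ and applying Lemma \ref{step} repeatedly, we obtain a sequence $N_0\supset N_1\supset N_2\supset\cdots$. Put
\[
X=\bigcap_jN_j,\qquad M=S\setminus X.
\]
Then $M$ is a non-empty invariant open subset of $S$, on which $G$ acts smoothly and faithfully. The inclusions $N_{j+1}\to N_j$ are null-homotopic, so $X$ has the \v Cech cohomology of a point. By Alexander duality $M$ is acyclic.

For $l>j$ the manifold $N_l$ has a spine of codimension at least four in the simply connected manifold $\inte N_j$. By general position $\inte N_j\setminus N_l$ is connected and simply connected. Taking the union over $l$, the same holds for $\inte N_j\setminus X$. For $j=0$ this shows that $M$ is contractible. These sets also form a basis of neighborhoods of infinity in $M$, so $M$ is simply connected at infinity.

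By Stallings' theorem \cite{St}, a contractible open smooth manifold of dimension $n\geq5$ which is simply connected at infinity is diffeomorphic to $\R^n$. This proves Proposition \ref{action}.
\end{proof}

\begin{remark}
The minus signs in the definition of $s$ prevent it from acting as a reflection on $S$ or on any $S_i$. This is how the construction avoids the constraint of Lemma \ref{refl}.
\end{remark}

\section{Examples with $\delta(G)<\ell(G)$}

For $d=3$ and $d\geq5$ let $K=\A_{d+1}$. For $d=4$ let $K=C_5\rtimes C_4$ be the group of affine permutations of $\Z/5$. In each case $K\subset\Sy_{d+1}$ acts on $\R^d$ by the standard representation. It does not contain $-I$, and it contains no reflection because it contains no transposition. Choose $a$ and $b$ as in Proposition \ref{action}.

\begin{proposition}\label{nonlinear}
The group $G=K\times D_a\times C_b$ satisfies $\delta(G)\leq d+3$ and $\ell(G)=d+4$.
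\end{proposition}

\begin{proof}
The previous section gives $\delta(G)\leq d+3$ and $\ell(G)\leq d+4$. Suppose that $E$ is a faithful orthogonal representation of $G$ of dimension $d+3$.

The group $K$ has a unique minimal normal subgroup $K'$, namely the four-group for $d=3$, the group $C_5$ for $d=4$, and $K$ itself for $d\geq5$. Every complex irreducible representation of $K$ which is non-trivial on $K'$ has degree at least $d$. Let $E'$ be the orthogonal complement of $E^{K'}$. It is non-zero and $G$-invariant, and every non-zero $K$-submodule of $E'\otimes\C$ has dimension at least $d$. In particular $\dim E^{K'}\leq3$.

Consider the cyclic group $C=C_a\times C_b$ of odd order. We claim that just one pair $\{\chi,\bar\chi\}$ of non-trivial characters of $C$ occurs in $E\otimes\C$. If $C$ acts trivially on $E'$, this follows from $\dim E^{K'}\leq3$. Otherwise some $\chi\neq1$ and its conjugate occur in $E'\otimes\C$. Their eigenspaces are $K$-invariant, so together they have dimension at least $2d\geq d+3$, and they fill $E\otimes\C$. The claim follows.

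Since $E$ is faithful, $\chi$ is injective. Conjugation by $s$ preserves the pair $\{\chi,\bar\chi\}$, so it acts on $C$ as the identity or as inversion. But $s$ inverts $C_a$ and centralizes $C_b$, a contradiction.
\end{proof}

Taking $d=n-3$ gives the second part of Theorem \ref{main}.

\begin{remark}
For $n=6$ we may choose $a=5$ and $b=7$. The group $G=\A_4\times D_5\times C_7$ is solvable of order $840$, and its action on $\R^6$ preserves the orientation. By Corollary \ref{bound} we have exactly $\delta(G)=6$ and $\ell(G)=7$.
\end{remark}

\end{document}
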